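\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D_{s,\Phi}}
\newcommand{\Star}{\mathcal S_e^n}
\newcommand{\Ceuc}{C_{n,s,\Phi}^{\mathrm{Euc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[The affine fractional Orlicz--Sobolev inequality]{A short proof of the affine fractional\\ Orlicz--Sobolev inequality}
\author{Claude}
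\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the affine fractional Orlicz--Sobolev inequality of Li and Huang, under their hypotheses and with their best constant. The anisotropic modular is written as an integral over the dilates of the star body, with the Young function $\Phi$ replaced by $\Phi(t)+(s/n)t\Phi'(t)$. The monotonicity hypothesis of Li and Huang makes this function convex, so the rearrangement inequality holds for each dilate separately, and no singular kernel has to be treated. The finiteness of the best constant, previously taken from the theory of optimal fractional Orlicz--Sobolev embeddings, is deduced from Chebyshev's inequality. The only result quoted in the proof is the Riesz rearrangement inequality for three sets. Moreover, the same representation identifies the optimal star body as a sublevel set.
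\end{abstract}
\maketitle

\section{Introduction}

The sharp Sobolev inequality of Aubin \cite{Aubin} and Talenti \cite{Talenti} depends on the Euclidean structure of $\R^n$ through the length of the gradient. Zhang \cite{Zhang} and Lutwak, Yang, and Zhang \cite{LYZ} discovered that the gradient norm can be replaced by a smaller, affine invariant energy at no cost in the constant. Haddad and Ludwig \cite{HL} proved the corresponding fractional $L^p$ inequality. Their energy is the least of Ludwig's anisotropic fractional seminorms \cite{Ludwig} over all star bodies of a given volume.

For Young functions in place of powers, fractional Sobolev spaces were developed by Fern\'andez Bonder and Salort \cite{BS}, and Euclidean symmetrization in these spaces was considered in \cite{DNBS}. Alberico, Cianchi, Pick, and Slav\'ikov\'a \cite{ACPS} found the optimal Orlicz target of the Euclidean embedding. Recently, Li and Huang \cite{LH} obtained the affine form of that embedding and showed that the best constant does not change. The purpose of this paper is to give a simpler proof of their theorem.

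We work in $\R^n$, $n\geq2$, and fix $0<s<1$. Let $B^n$ be the unit ball and $\omega_n$ its volume. Write $\Star$ for the class of origin-symmetric star bodies, that is, of sets $K=\{ru:u\in\Sph,\ 0\leq r\leq\rho_K(u)\}$ with $\rho_K$ positive, continuous, and even. The Minkowski functional of $K$ is $\norm z_K=\min\{r\geq0:z\in rK\}$. Throughout, $\Phi\in C^1([0,\infty))$ is convex and strictly increasing, with $\Phi(0)=0$. For a measurable real-valued function $f$ and $\lambda>0$, put
\[
\M_{s,K}(f;\lambda)=\iint_{\R^n\times\R^n}\Phi\left(\frac{|f(x)-f(y)|}{\lambda\norm{x-y}_K^s}\right)\frac{dx\,dy}{\norm{x-y}_K^n},
\qquad N_{s,K}(f)=\inf\{\lambda>0:\M_{s,K}(f;\lambda)\leq1\},
\]
where $\inf\emptyset=\infty$. The Euclidean seminorm and the affine energy are
\[
[f]_{s,\Phi}=N_{s,B^n}(f),\qquad \E_s(f)=\inf\{N_{s,K}(f):K\in\Star,\ |K|=\omega_n\}.
\]
We say that $f$ vanishes at infinity if $|\{|f|>t\}|<\infty$ for all $t>0$. The functions that vanish at infinity and satisfy $[f]_{s,\Phi}<\infty$ form the class $\D$.

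The hypotheses of \cite{LH} are the growth condition
\begin{equation}\label{eq:growth}
\Phi\in C^2((0,\infty)),\qquad \Phi'(0)=0,\qquad 1<\beta_-\leq\frac{t\Phi'(t)}{\Phi(t)}\leq\beta_+<\infty\quad(t>0),
\end{equation}
and the kernel condition
\begin{equation}\label{eq:kernel}
\chi_s(t):=t^{n/s+2}\Phi''(t)\quad\hbox{is nondecreasing on }(0,\infty).
\end{equation}
When $\beta_+<n/s$, the Sobolev conjugate of $\Phi$ is
\[
\Phi_{n/s}=\Phi\circ H^{-1},\qquad
H(t)=\left(\int_0^t\left(\frac{\tau}{\Phi(\tau)}\right)^{s/(n-s)}d\tau\right)^{(n-s)/n},
\]
and $\norm f_{L^{\Phi_{n/s}}}$ is the infimum of all $\lambda>0$ with $\int\Phi_{n/s}(|f|/\lambda)\,dx\leq1$. Let $\Ceuc$ be the least constant $C$ for which $\norm f_{L^{\Phi_{n/s}}}\leq C[f]_{s,\Phi}$ on $\D$. The main theorem of Li and Huang \cite[Theorem~1.1]{LH} is the following.

\begin{theorem}[Affine fractional Orlicz--Sobolev inequality]\label{thm:main}
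Assume \eqref{eq:growth}, \eqref{eq:kernel}, and $\beta_+<n/s$. Then $\Ceuc$ is finite, and every $f\in\D$ satisfies
\begin{equation}\label{eq:main}
\norm f_{L^{\Phi_{n/s}}}\leq\Ceuc\,\E_s(f)\leq\Ceuc\,[f]_{s,\Phi}.
\end{equation}
No smaller constant is possible in the first inequality.
\end{theorem}

As in \cite{HL,LH}, the constant is transferred by symmetrizing the function and the body together. We state the required inequality in terms of the continuous, strictly increasing function
\[
\Psi_s(t)=\Phi(t)+\frac sn\,t\Phi'(t).
\]
The symbol $\star$ denotes Schwarz symmetrization, which is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Anisotropic rearrangement]\label{thm:rearr}
Assume that $\Psi_s$ is convex, as is the case under \eqref{eq:growth} and \eqref{eq:kernel}. If $f$ vanishes at infinity, $K\in\Star$, and $\lambda>0$, then
\[
\M_{s,K}(f;\lambda)\geq\M_{s,K^\star}(f^\star;\lambda).
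\]
\end{theorem}

Under \eqref{eq:growth} and \eqref{eq:kernel}, this is the inequality in \cite[Theorem~1.3]{LH}. The proof there produces a family of singular kernels built from $\Phi''$. It truncates them, proves that the truncations are integrable, computes their rearrangements, applies the Riesz inequality, and removes the truncation. We avoid these kernels by differentiating the integrand of the modular with respect to the distance. This expresses the modular through integrals of $\Psi_s$ over the sets $\{x-y\in rK\}$, and \eqref{eq:kernel} turns out to give the convexity of $\Psi_s$. The function $\Psi_s$ occurs in \cite{LH} in the Euler equation of the optimal body, but it plays no part in the proof of Theorem~\ref{thm:main} given there. For a single dilate, the inequality we need is a special case of a theorem of Almgren and Lieb \cite[Corollary~2.3]{AL}; see also \cite{Frank}. We prove this case in a few lines, using pairs of level sets as in \cite{FS,HL,LH}.

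The second simplification concerns the finiteness of $\Ceuc$. Li and Huang quote it from \cite{ACPS}, where it is derived, for a much wider class of Young functions, from a fractional Hardy inequality and an Orlicz--Lorentz embedding. For the Young functions in Theorem~\ref{thm:main}, one pointwise estimate on a ball suffices, and it gives an explicit bound. The idea of letting the radius depend on the value of the function comes from Brezis's proof of the fractional $L^p$ Sobolev inequality, presented in \cite{Ponce}. The lower bound on the complement of a level set is in the spirit of Savin and Valdinoci \cite{SV}. For related Orlicz embeddings of power energies with general kernels, see \cite{AJ,Foghem}.

The existence of a body attaining $\E_s(f)$ is not needed for Theorem~\ref{thm:main}. However, our representation also yields the result of \cite[Theorem~1.2]{LH} on this question, in the following form.

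\begin{theorem}[Optimal star bodies]\label{thm:optimal}
Assume \eqref{eq:growth}, and let $0\neq f\in C^1(\R^n)$ have compact support. For $\lambda>0$, define
\[
G_\lambda(z)=\int_0^\infty\int_{\R^n}\Psi_s\left(\frac{|f(x+rz)-f(x)|}{\lambda r^s}\right)dx\,\frac{dr}r,\qquad z\in\R^n.
\]
Exactly one sublevel set $K_\lambda=\{G_\lambda\leq\eta\}$ has volume $\omega_n$, and it is the unique minimizer of $\M_{s,K}(f;\lambda)$ among the bodies $K\in\Star$ of that volume. Moreover, $\M_{s,K_\lambda}(f;\lambda)=1$ for exactly one value $\lambda=\lambda_s$. This value equals $\E_s(f)$, and $K_{\lambda_s}$ is the only body attaining $\E_s(f)$.
\end{theorem}

The Euler equation of \cite{LH} is the equation $G_\lambda(\rho_{K_\lambda}(u)u)=\eta$ for the boundary of this sublevel set. The results of \cite{LH} on equality in rearrangement, on the limit $s\to1^-$, and on affine orbits are separate from Theorem~\ref{thm:main} and are not treated here.

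Section~\ref{sec:prelim} contains the representation of the modular and the convexity of $\Psi_s$. Theorem~\ref{thm:rearr} is proved in Section~\ref{sec:rearr}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:optimal} gives the proof of Theorem~\ref{thm:optimal}.

\section{Preliminaries and representation by dilates}\label{sec:prelim}

For a set $E$ of finite measure, $E^\star$ is the closed ball centered at the origin with $|E^\star|=|E|$. If $f$ vanishes at infinity, then $f^\star=\int_0^\infty\mathbf1_{\{|f|>t\}^\star}\,dt$, so that $\{f^\star>t\}=\{|f|>t\}^\star$ up to a null set for each $t>0$. The Riesz rearrangement inequality (see \cite{BLL} or \cite[Theorem~3.7]{LL}) states that measurable sets $E,F,L\subset\R^n$ of finite measure satisfy
\begin{equation}\label{eq:riesz}
\int_E\int_F\mathbf1_L(x-y)\,dy\,dx\leq\int_{E^\star}\int_{F^\star}\mathbf1_{L^\star}(x-y)\,dy\,dx.
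\end{equation}
Under \eqref{eq:growth}, integration of $\Phi'/\Phi$ over $[t,at]$ gives
\begin{equation}\label{eq:scaling}
a\Phi(t)\leq\Phi(at)\leq a^{\beta_+}\Phi(t)\qquad(a\geq1,\ t\geq0).
\end{equation}

\begin{lemma}[Representation by dilates]\label{lem:dilates}
For measurable $f$, $K\in\Star$, and $\lambda>0$,
\begin{equation}\label{eq:dilates}
\M_{s,K}(f;\lambda)=n\int_0^\infty\iint_{x-y\in rK}\Psi_s\left(\frac{|f(x)-f(y)|}{\lambda r^s}\right)dx\,dy\,\frac{dr}{r^{n+1}}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\geq0$, the function $r\mapsto r^{-n}\Phi(t/r^s)$ has derivative $-nr^{-n-1}\Psi_s(t/r^s)$ and tends to zero at infinity. Hence
\[
\rho^{-n}\Phi(t/\rho^s)=n\int_\rho^\infty\Psi_s(t/r^s)\,\frac{dr}{r^{n+1}}\qquad(\rho>0).
\]
Take $t=|f(x)-f(y)|/\lambda$ and $\rho=\norm{x-y}_K$, and integrate in $x$ and $y$. Since $\norm{x-y}_K\leq r$ means $x-y\in rK$, Tonelli's theorem gives \eqref{eq:dilates}.
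\end{proof}

\begin{lemma}\label{lem:convex}
If \eqref{eq:growth} and \eqref{eq:kernel} hold, then $\Psi_s$ is convex.
\end{lemma}

\begin{proof}
Put $m=n/s$. For $t>0$, we have $\Phi'(t)=\int_0^t\chi_s(\tau)\tau^{-m-2}\,d\tau$ and $t\Phi''(t)=\chi_s(t)t^{-m-1}$. Therefore
\[
m\Psi_s'(t)=(m+1)\Phi'(t)+t\Phi''(t)=(m+1)\int_0^\infty\chi_s(\min\{t,\tau\})\,\frac{d\tau}{\tau^{m+2}},
\]
and the last integrand is nondecreasing in $t$.
\end{proof}

\section{Anisotropic rearrangement}\label{sec:rearr}

By Lemma~\ref{lem:dilates}, it is enough to rearrange one dilate at a time. This is done by the following case of the Almgren--Lieb inequality.

\begin{lemma}\label{lem:AL}
Let $\Psi:[0,\infty)\to[0,\infty)$ be convex with $\Psi(0)=0$. If $L\in\Star$ and $f\geq0$ vanishes at infinity, then
\[
\iint_{x-y\in L}\Psi(|f(x)-f(y)|)\,dx\,dy\geq\iint_{x-y\in L^\star}\Psi(|f^\star(x)-f^\star(y)|)\,dx\,dy.
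\]
\end{lemma}

\begin{proof}
We have $\Psi(t)=\int(t-a)_+\,d\mu(a)$, where $\mu$ is the positive measure on $[0,\infty)$ for which $\mu([0,t])$ is the right derivative of $\Psi$ at $t$. Thus it suffices to consider $\Psi(t)=(t-a)_+$ with $a\geq0$. Put $E_t=\{f>t\}$, and note that
\[
(f(x)-f(y)-a)_+=\int_0^\infty\mathbf1_{E_{t+a}}(x)\big(1-\mathbf1_{E_t}(y)\big)\,dt.
\]
Since $L=-L$, the regions $f(x)>f(y)$ and $f(x)<f(y)$ contribute equally, and Tonelli's theorem gives
\[
\iint_{x-y\in L}(|f(x)-f(y)|-a)_+\,dx\,dy
=2\int_0^\infty\left(|E_{t+a}|\,|L|-\int_{E_{t+a}}\int_{E_t}\mathbf1_L(x-y)\,dy\,dx\right)dt.
\]
Both terms in the parentheses are finite for every $t>0$. When $f$ and $L$ are replaced by $f^\star$ and $L^\star$, the first is unchanged, and by \eqref{eq:riesz} the double integral does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Passing from $f$ to $|f|$ does not increase the modular, so we may assume that $f\geq0$. For each $r>0$, apply Lemma~\ref{lem:AL} to $\Psi(t)=\Psi_s(t/(\lambda r^s))$ and $L=rK$, for which $L^\star=rK^\star$. Then integrate with respect to $nr^{-n-1}\,dr$ and use \eqref{eq:dilates} on both sides.
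\end{proof}

\section{Proof of the affine fractional Orlicz--Sobolev inequality}\label{sec:main}

We first show directly that the Euclidean constant is finite.

\begin{proposition}[Finiteness of the constant]\label{prop:finite}
Assume \eqref{eq:growth} and $\beta_+<n/s$, and put
\[
q=\frac{n\beta_+}{n-s\beta_+},\qquad b=1+\frac{2^{q+1}}{\omega_n},\qquad C_0=b\left(\frac2{\omega_n}\right)^{s/n}.
\]
Then $\norm f_{L^{\Phi_{n/s}}}\leq C_0[f]_{s,\Phi}$ for all $f\in\D$.
\end{proposition}

\begin{proof}
Write $A=\Phi_{n/s}$, and let $h(\tau)=(\tau/\Phi(\tau))^{s/(n-s)}$ be the integrand in $H$. By \eqref{eq:scaling}, $h$ is nonincreasing and $h(a\tau)\geq a^{-\kappa}h(\tau)$ for $a\geq1$, where $\kappa=s(\beta_+-1)/(n-s)<1$. In particular, $h(\tau)\leq h(1)\tau^{-\kappa}$ for $\tau\leq1$, so $H$ is finite. The two properties of $h$ give, respectively,
\[
H(\tau)\geq(\tau h(\tau))^{(n-s)/n}=\tau\Phi(\tau)^{-s/n},\qquad H(a\tau)\geq a^{1-s\beta_+/n}H(\tau)\quad(a\geq1).
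\]
Thus $H$ and $A$ are increasing homeomorphisms of $[0,\infty)$. Taking $\tau=H^{-1}(t)$ and $a=2^{n/(n-s\beta_+)}$, we obtain
\begin{equation}\label{eq:A}
tA(t)^{s/n}\geq H^{-1}(t),\qquad A(2t)\leq\Phi(a\tau)\leq2^qA(t).
\end{equation}

Suppose that $g\geq0$ and $\int A(g)\,dx=1$. Fix $x$ with $g(x)=2t>0$, and define $r$ by $\omega_nr^n=2/A(t)$. Chebyshev's inequality gives $|\{g>t\}|\leq1/A(t)$, so $g\leq t$ on at least half of the ball $x+rB^n$. Since $C_0r^{-s}=bA(t)^{s/n}$, it follows from \eqref{eq:A} and \eqref{eq:scaling} that
\[
\int_{\R^n}\Phi\left(\frac{C_0|g(x)-g(y)|}{|x-y|^s}\right)\frac{dy}{|x-y|^n}
\geq\frac{\omega_n}2\,\Phi\big(btA(t)^{s/n}\big)
\geq\frac{b\omega_n}2A(t)\geq\frac{b\omega_n}{2^{q+1}}A(g(x)).
\]
Integration in $x$ yields $\M_{s,B^n}(g;1/C_0)\geq b\omega_n/2^{q+1}>1$.

Now let $f\in\D$ and $0<\lambda<\norm f_{L^A}$, so that $\int A(|f|/\lambda)\,dx>1$. The functions $g_j=\min\{(|f|/\lambda-1/j)_+,j\}$ are bounded, vanish outside sets of finite measure, and increase to $|f|/\lambda$. Hence there are $j$ and $\theta\in(0,1)$ such that $g=\theta g_j$ satisfies $\int A(g)\,dx=1$. As $|g(x)-g(y)|\leq|f(x)-f(y)|/\lambda$, we have $\M_{s,B^n}(f;\lambda/C_0)\geq\M_{s,B^n}(g;1/C_0)>1$. Therefore $\lambda\leq C_0[f]_{s,\Phi}$, which proves the assertion.
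\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite}, $\Ceuc\leq C_0<\infty$. Let $f\in\D$. If $K\in\Star$ has volume $\omega_n$, then $K^\star=B^n$, so Theorem~\ref{thm:rearr} gives $[f^\star]_{s,\Phi}\leq N_{s,K}(f)$. Since $B^n$ is one of these bodies,
\[
[f^\star]_{s,\Phi}\leq\E_s(f)\leq[f]_{s,\Phi}.
\]
Thus $f^\star\in\D$, and by equimeasurability
\[
\norm f_{L^{\Phi_{n/s}}}=\norm{f^\star}_{L^{\Phi_{n/s}}}\leq\Ceuc[f^\star]_{s,\Phi}\leq\Ceuc\,\E_s(f)\leq\Ceuc[f]_{s,\Phi}.
\]
If $\norm f_{L^{\Phi_{n/s}}}\leq C\E_s(f)$ on $\D$, then also $\norm f_{L^{\Phi_{n/s}}}\leq C[f]_{s,\Phi}$ on $\D$, and so $C\geq\Ceuc$.
\end{proof}

\begin{remark}
If \eqref{eq:kernel} is dropped, the first inequality in \eqref{eq:main} remains true with the constant $(1+s/n)\Ceuc$. Indeed, put $m=n/s$ and $\Phi_1(t)=m\int_0^1\Phi(\sigma t)\sigma^{m-1}\,d\sigma$. Integration by parts gives $\Phi_1(t)+(s/n)t\Phi_1'(t)=\Phi(t)$, which is convex, so Theorem~\ref{thm:rearr} applies to $\Phi_1$. By Jensen's inequality and monotonicity, $\Phi(t/(1+s/n))\leq\Phi_1(t)\leq\Phi(t)$. Hence $[f^\star]_{s,\Phi}\leq(1+s/n)\E_s(f)$, and we conclude as above.
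\end{remark}

\section{Optimal star bodies as sublevel sets}\label{sec:optimal}

The substitution $x=y+rz$ in \eqref{eq:dilates} gives
\begin{equation}\label{eq:measure}
\M_{s,K}(f;\lambda)=n\int_KG_\lambda(z)\,dz,
\end{equation}
with a density that does not depend on $K$. Minimizing at fixed volume is therefore an instance of the bathtub principle \cite[Theorem~1.14]{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $z$ in a bounded set, the argument of $\Psi_s$ in $G_\lambda(z)$ is $O(\min\{r^{1-s},r^{-s}\})$, and it vanishes for $x$ outside a set of measure at most $2|\supp f|$. Since $\Psi_s(t)=O(t)$ on bounded intervals, the inner integral obeys the same bound. It is continuous in $z$ for each $r$, so $G_\lambda$ is finite and continuous by dominated convergence. Changes of variables show that $G_\lambda$ is even and that $G_\lambda(cz)=G_{\lambda/c^s}(z)$ for $c>0$. A nonzero function of compact support has no nonzero period, and $\Psi_s$ is strictly increasing and unbounded. Hence $G_\lambda$ increases strictly from $0$ to $\infty$ along each ray from the origin.

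For $u\in\Sph$ and $\eta>0$, the equation $G_\lambda(\rho u)=\eta$ thus has a unique root $\rho>0$, which is continuous in $(u,\eta)$ and increases strictly from $0$ to $\infty$ with $\eta$. So the sets $\{G_\lambda\leq\eta\}$ belong to $\Star$, and exactly one of them, $K_\lambda$, has volume $\omega_n$. For any $K\in\Star$ of that volume, \eqref{eq:measure} gives
\[
\M_{s,K}(f;\lambda)-\M_{s,K_\lambda}(f;\lambda)=n\int_{K\triangle K_\lambda}|G_\lambda(z)-\eta|\,dz.
\]
This is positive unless $K=K_\lambda$, because $\{G_\lambda=\eta\}$ is a null set and distinct star bodies differ on a set of positive measure.

Finally, \eqref{eq:scaling} shows that
\begin{equation}\label{eq:scale}
a^{-\beta_+}\M_{s,K}(f;\lambda)\leq\M_{s,K}(f;a\lambda)\leq a^{-1}\M_{s,K}(f;\lambda)\qquad(a\geq1).
\end{equation}
The minimum $\M_{s,K_\lambda}(f;\lambda)$ is positive and finite and inherits these bounds. It therefore decreases continuously and strictly from $\infty$ to $0$, and equals one at a unique scale $\lambda_s$. By \eqref{eq:scale}, $N_{s,K_{\lambda_s}}(f)=\lambda_s$. Every other body $K\in\Star$ of volume $\omega_n$ has $\M_{s,K}(f;\lambda_s)>1$, and hence $N_{s,K}(f)>\lambda_s$, again by \eqref{eq:scale}.
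\end{proof}

\end{document}
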